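\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\dbar}{d\hspace{-1pt}\bar{}\hspace{1pt}}
\newcommand{\fpint}{\mathchoice{-\hspace{-12pt}\int}{-\hspace{-9.5pt}\int}{-\hspace{-8pt}\int}{-\hspace{-7pt}\int}}
\DeclareMathOperator{\TR}{TR}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\CS}{CS}
\DeclareMathOperator{\fp}{fp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator*{\LIM}{LIM}

\begin{document}

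\title[A short proof of the Laurent expansion]{A short proof of the Laurent expansion for regularized integrals of holomorphic symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Paycha and Scott determined every Laurent coefficient of the canonical trace of a holomorphic family of classical pseudodifferential operators. We prove their theorem, for an arbitrary non-critical order function, by applying Cauchy's formula to the integral of the symbol over a ball before the radius is sent to infinity. No logarithmic symbol has to be integrated.
\end{abstract}

\maketitle

\section*{Introduction}

Consider a smooth vector bundle $E$ over a closed manifold $M$ of dimension $n$. To a classical pseudodifferential operator ($\psi$do) $A$ on $E$ with local symbol $\sigma_A$ one attaches, in each chart, the functions
\[
\TR_x(A)=\fpint \tr\sigma_A(x,\xi)\,\dbar\xi,\qquad
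\res_x(A)=\int_{S}\tr(\sigma_A)_{-n}(x,\xi)\,\dbar_S\xi .
\]
The first integral is a Hadamard finite part over $\R^n$, and the second is over the unit sphere $S$. Both measures carry the factor $(2\pi)^{-n}$. When the order of $A$ lies outside $\Z_{\ge -n}=\Z\cap[-n,\infty)$, the forms $\TR_x(A)\,dx$ patch together, and their integral is the canonical trace $\TR(A)$ of Kontsevich and Vishik \cite{KV}. The integral of $\res_x(A)\,dx$ is the residue trace $\res(A)$.

Let $A(z)$ be a holomorphic family of order $\alpha(z)$, and suppose that $\alpha'$ has no zero on $P=\alpha^{-1}(\Z_{\ge-n})$. By work of Seeley \cite{Se}, Wodzicki \cite{Wo}, Guillemin \cite{Gu}, and Kontsevich and Vishik \cite{KV}, the function $\TR(A(z))$ has at most a simple pole at $z_0\in P$, with residue $-\res(A(z_0))/\alpha'(z_0)$. Paycha and Scott \cite{PS} found all the other Laurent coefficients. To state their result, write $A^{(k)}=\partial_z^kA$, let $\res_{x,0}$ be the local residue formed from the logarithm-free part of a symbol, and let $\fp_{z=z_0}$ denote the constant Laurent coefficient.

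\begin{thmintro}[Paycha--Scott]
Suppose that $\alpha(z)=qz+b$ with $q\neq0$, and let $z_0\in P$. For each $k\ge0$,
\[
\omega_k=\Big(\TR_x(A^{(k)}(z_0))-\frac{1}{q(k+1)}\res_{x,0}(A^{(k+1)}(z_0))\Big)\,dx
\]
is a density on $M$, with integral $\fp_{z=z_0}\TR(A^{(k)}(z))$. Near $z_0$,
\[
\TR(A(z))=-\frac{\res(A(z_0))}{q\,(z-z_0)}+\sum_{k=0}^\infty\frac{(z-z_0)^k}{k!}\int_M\omega_k .
\]
At a point $z_0\notin P$ the function $\TR(A(z))$ is holomorphic, and its $k$-th derivative is $\TR(A^{(k)}(z_0))$.
\end{thmintro}

The full theorem \cite[\S1.4]{PS} covers non-affine $\alpha$, and symbols as well as operators. It is Theorem~\ref{t:main} below, and the purpose of this note is to give a short proof of it.

The difficulty is that the $z$-derivatives of a classical symbol contain powers of $\log|\xi|$, and finite-part integration does not commute with $\partial_z$ on $P$. The proof in \cite{PS} computes both sides. It uses a closed formula for the finite-part integral of a log-polyhomogeneous symbol, a recursion for the logarithmic components of the derivatives, and an induction on $k$ that matches the two.

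Integration over the ball $|\xi|\le R$ does commute with $\partial_z$. For a classical family this integral is, up to $O(R^{-1})$, the finite-part integral plus finitely many terms $f_j(z)R^{\alpha(z)-j+n}$. Any Laurent coefficient at $z_0$ of such a term is $R^{\alpha(z_0)-j+n}$ times a polynomial in $\log R$. It can therefore contain a constant only if $\alpha(z_0)-j=-n$, and that constant is the residue term of the theorem. This observation replaces the closed formula, the recursion and the induction. It treats all $k$ and all order functions together, and it proves along the way that the finite parts in the statement exist.

Two other treatments are close to ours in subject. Grubb \cite{Gr} obtained the constant term for the families $AQ^{-z}$ from resolvent expansions and a trace defect formula. Hartung and Scott \cite[\S2]{HS} work in a setting that includes Fourier integral operators. They normalize the degrees to the form $d+z$, evaluate the integrals $\int_1^\infty r^{d+z}\log^l r\,dr$, and express the coefficients through analytically continued integrals with the critical terms removed. To pass from there to Theorem~\ref{t:main}, one must still identify these values with cut-off integrals and undo the normalization. Neither step arises here.

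Several ingredients of our proof are old. The splitting in polar coordinates is standard \cite{Gu,KV,Le} and is also the starting point of \cite{PS}. From \cite{PS} we take the idea that the Laurent coefficients inherit coordinate invariance from the nearby non-integer orders. The model case is the Laurent expansion of $x_+^\lambda$ in \cite[Ch.~I]{GS}, and cut-off and analytic regularization are compared in other settings in \cite{FK,Ga}. Our contribution is Step~2 of the proof. For symbols the argument uses only Cauchy's formula. For operators it also uses the fact that $\TR$ is well defined on classical $\psi$dos of order outside $\Z_{\ge-n}$, which is reproved in Appendix~A.

\section{Finite-part integrals and canonical traces of holomorphic families}

\subsection{Classical and log-polyhomogeneous symbols}

Fix an open set $U\subset\R^n$ and a finite-dimensional vector space $V$. A smooth function $\sigma:U\times\R^n\to\End V$ belongs to ${\rm S}^r(U,V)$ if $\partial_x^\mu\partial_\xi^\nu\sigma=O((1+|\xi|)^{r-|\nu|})$ for all $\mu,\nu$, locally uniformly in $x$. It belongs to the log-polyhomogeneous class $\CS^{\alpha,k}(U,V)$ if, for all $N\ge1$ and $\epsilon>0$,
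\begin{equation}\label{e:symbol}
\sigma=\sum_{j=0}^{N-1}\sigma_{\alpha-j}+\sigma_{(N)},\qquad \sigma_{(N)}\in{\rm S}^{\re\alpha-N+\epsilon}(U,V),
\end{equation}
where the $\sigma_{\alpha-j}$ are smooth and satisfy
\[
\sigma_{\alpha-j}(x,r\eta)=r^{\alpha-j}\sum_{l=0}^k\sigma_{\alpha-j,l}(x,\eta)\log^l r\qquad(r\ge1,\ \eta\in S).
\]
The classical symbols of order $\alpha$ are those with $k=0$. Components of degree $-n$ are taken to be zero when $\alpha\notin\Z_{\ge-n}$. We put
\[
\res_{x,0}(\sigma)=\int_S\tr\sigma_{-n,0}(x,\xi)\,\dbar_S\xi,
\]
and write $\res_x$ when $\sigma$ is classical.

\subsection{Finite-part integrals and the canonical trace}

Suppose that
\[
F(R)=\sum_\lambda R^\lambda p_\lambda(\log R)+o(1)\qquad(R\to\infty),
\]
with finitely many distinct exponents $\lambda\in\C$ and polynomials $p_\lambda$. The constant term $\LIM_{R\to\infty}F(R)$ is defined to be $p_0(0)$.

This is unambiguous. Indeed, suppose the sum is itself $o(1)$, and choose $\tau>1$ with $\tau^\lambda\ne1$ for its non-zero exponents. The operations $F(R)\mapsto F(\tau R)-\tau^\lambda F(R)$, $\lambda\neq0$, preserve $o(1)$ and the degree of $p_0$, and on repetition they remove all the other terms. Hence $p_0=0$.

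The finite-part integral of a symbol is
\[
\fpint\sigma\,\dbar\xi=\LIM_{R\to\infty}\int_{|\xi|\le R}\sigma(x,\xi)\,\dbar\xi .
\]

In a chart that trivializes $E$, the kernel of a $\psi$do $A$ can be written near the diagonal as
\begin{equation}\label{e:kernel}
K(x,y)=\int e^{i(x-y)\cdot\xi}\,a(x,y,\xi)\,\dbar\xi .
\end{equation}
Any smooth part of the kernel is included in $a$, by cutting it off in $x-y$ and taking a Fourier transform. As in \cite{PS}, we set $\sigma_A(x,\xi)=a(x,x,\xi)$, which is the usual complete symbol when $a$ does not depend on $y$. We then put $\TR_x(A)=\tr\fpint\sigma_A\,\dbar\xi$ and $\res_{x,0}(A)=\res_{x,0}(\sigma_A)$.

\begin{prop}[Kontsevich--Vishik \cite{KV}]\label{p:KV}
If $A$ is classical of order $\alpha\notin\Z_{\ge-n}$, then $\TR_x(A)\,dx$ is independent of the chart, the trivialization and the amplitude.
\end{prop}

A proof is given in Appendix~A. Whenever $\TR_x(A)\,dx$ or $\res_x(A)\,dx$ is a density on $M$, its integral is written $\TR(A)$ or $\res(A)$ respectively.

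\subsection{Holomorphic families of symbols}

\begin{defn}\label{d:hol}
Let $\alpha$ be holomorphic on a domain $W\subset\C$. A family $\sigma(z)\in\CS^{\alpha(z),0}(U,V)$ is \emph{holomorphic} if
\begin{enumerate}
\item $\sigma(z)$ and its components $\sigma(z)_{\alpha(z)-j}$ are smooth in $(z,x,\xi)$ and holomorphic in $z$;
\item for all $k$, $N$ and $\epsilon>0$, the remainder in \eqref{e:symbol} satisfies $\partial_z^k\sigma_{(N)}(z)\in{\rm S}^{\re\alpha(z)-N+\epsilon}(U,V)$, with estimates locally uniform in $z$.
\end{enumerate}
A family $A(z)$ of classical $\psi$dos is holomorphic if, in each trivializing chart, it is given by a holomorphic family of symbols or amplitudes plus a smooth kernel depending holomorphically on $z$.
\end{defn}

Including the smooth kernel in the amplitude, as in \eqref{e:kernel}, we obtain a holomorphic family $\sigma_{A(z)}$ in each chart. The derivative $A^{(k)}(z)$ has symbol $\partial_z^k\sigma_{A(z)}$.

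For $r\ge1$ and $\eta\in S$ we have
\[
\sigma(z)_{\alpha(z)-j}(x,r\eta)=r^{\alpha(z)-j}\,\sigma(z)_{\alpha(z)-j}(x,\eta).
\]
The $k$-th $z$-derivative of the right side is $r^{\alpha(z)-j}$ times a polynomial in $\log r$ of degree at most $k$. So $\sigma^{(k)}(z)=\partial_z^k\sigma(z)$ lies in $\CS^{\alpha(z),k}(U,V)$, and putting $r=1$ gives
\begin{equation}\label{e:sphere}
\sigma^{(k)}(z)_{\alpha(z)-j,0}=\partial_z^k\big(\sigma(z)_{\alpha(z)-j}\big)\qquad\text{on }U\times S .
\end{equation}

\begin{rk}
The local uniformity in (2) is tacit in \cite{PS}, where it is needed for the integral of the remainder to be holomorphic. It is written out in \cite{ALNP}, and it cannot be dropped. Runge's theorem gives polynomials $f_m$, with $f_0=0$, which tend pointwise to the indicator function of $\{0\}$ and satisfy $f_m^{(k)}(z)-f_{m-1}^{(k)}(z)=O(e^{-m})$ for each fixed $z$ and $k$. Take $\phi\in C_c^\infty(\R^n)$ with integral $1$. For each $z$, the symbol $\sum_{m\ge1}(f_m(z)-f_{m-1}(z))\,\phi(\xi-me_1)$ and its $z$-derivatives have order $-\infty$, yet its integral is discontinuous in $z$.
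\end{rk}

\subsection{The Laurent expansion}

Put $P=\alpha^{-1}(\Z_{\ge-n})\subset W$. The order $\alpha$ is called \emph{non-critical} if $\alpha'$ has no zero on $P$. In that case $P$ is closed and discrete in $W$, and for $z_0\in P$ the function
\[
u(z)=\frac{z-z_0}{\alpha(z)-\alpha(z_0)}
\]
is holomorphic near $z_0$. For $k\ge0$ define
\begin{equation}\label{e:L}
\Lc_k(\sigma)=\frac1{k+1}\sum_{j=0}^{k+1}\binom{k+1}{j}u^{(k+1-j)}(z_0)\,\sigma^{(j)}(z_0)\ \in\ \CS^{\alpha(z_0),k+1}(U,V).
\end{equation}

\begin{thm}[Paycha--Scott]\label{t:main}
Let $\alpha$ be non-critical.

\smallskip\noindent
{\rm(1)} Let $\sigma(z)$ be a holomorphic family of classical symbols of order $\alpha(z)$, and fix $x\in U$. Then $I(z)=\fpint\sigma(z)\,\dbar\xi$ is holomorphic on $W\setminus P$ and has at most simple poles on $P$. In a punctured neighbourhood of $z_0\in P$,
\begin{equation}\label{e:laurent}
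\begin{split}
I(z)={}&-\frac{1}{\alpha'(z_0)(z-z_0)}\int_S\sigma(z_0)_{-n}\,\dbar_S\xi\\
&+\sum_{k=0}^\infty\Big(\fpint\sigma^{(k)}(z_0)\,\dbar\xi-\int_S\Lc_k(\sigma)_{-n,0}\,\dbar_S\xi\Big)\frac{(z-z_0)^k}{k!},
\end{split}
\end{equation}
and the coefficient of $(z-z_0)^k/k!$ equals $\fp_{z=z_0}\fpint\sigma^{(k)}(z)\,\dbar\xi$. Near $z_0\notin P$,
\begin{equation}\label{e:taylor}
I(z)=\sum_{k=0}^\infty\Big(\fpint\sigma^{(k)}(z_0)\,\dbar\xi\Big)\frac{(z-z_0)^k}{k!}.
\end{equation}
In \eqref{e:L}, $u^{(m)}(z_0)$ is $\alpha'(z_0)^{-m-1}$ times a universal homogeneous polynomial of degree $m$ in $\alpha'(z_0),\dots,\alpha^{(m+1)}(z_0)$. In particular,
\begin{equation}\label{e:L0}
\Lc_0(\sigma)=\frac{\sigma'(z_0)}{\alpha'(z_0)}-\frac{\alpha''(z_0)}{2\alpha'(z_0)^2}\,\sigma(z_0).
\end{equation}
If $\alpha(z)=qz+b$ with $q\ne0$, then $\Lc_k(\sigma)=\sigma^{(k+1)}(z_0)/(q(k+1))$.

\smallskip\noindent
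{\rm(2)} Let $A(z)$ be a holomorphic family of classical $\psi$dos of order $\alpha(z)$. Then $\TR(A(z))$ is holomorphic on $W\setminus P$ and has at most simple poles on $P$. For $z_0\in P$, the forms $\res_x(A(z_0))\,dx$ and
\[
\omega_k=\Big(\TR_x(A^{(k)}(z_0))-\res_{x,0}\big(\Lc_k(\sigma_A)\big)\Big)\,dx\qquad(k\ge0)
\]
are smooth densities on $M$. In a punctured neighbourhood of $z_0$,
\begin{equation}\label{e:laurentop}
\TR(A(z))=-\frac{\res(A(z_0))}{\alpha'(z_0)(z-z_0)}+\sum_{k=0}^\infty\frac{(z-z_0)^k}{k!}\int_M\omega_k,
\end{equation}
and $\int_M\omega_k=\fp_{z=z_0}\TR(A^{(k)}(z))$. For $z_0\notin P$, each $\TR_x(A^{(k)}(z_0))\,dx$ is a smooth density on $M$, and near $z_0$,
\begin{equation}\label{e:taylorop}
\TR(A(z))=\sum_{k=0}^\infty\TR(A^{(k)}(z_0))\frac{(z-z_0)^k}{k!}.
\end{equation}
\end{thm}

\begin{rk}
Formula \eqref{e:L} makes explicit the polynomials in the statement of \cite{PS}, and it corrects two misprints in the arXiv version. First, the coefficient of $\sigma(z_0)$ in $\Lc_k$ involves $\alpha^{(k+2)}(z_0)$, as \eqref{e:L0} already shows, whereas the list of derivatives there stops at $\alpha^{(k+1)}(z_0)$. Second, a factor $\frac12$ is missing there from the first term of
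\[
\Lc_1(\sigma)=\frac{\sigma''}{2\alpha'}-\frac{\alpha''}{2\alpha'^2}\,\sigma'+\frac{3\alpha''^2-2\alpha'\alpha'''}{12\alpha'^3}\,\sigma ,
\]
in which everything is evaluated at $z_0$.
\end{rk}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $z_0$ be any point of $W$. Choose a closed disc $D\subset W$ centred at $z_0$ with $D\cap P\subset\{z_0\}$, and a positive integer $N$ with $N>\re\alpha+n+2$ on $D$. Then $\sigma_{(N)}(z)=O((1+|\xi|)^{-n-1})$ uniformly in a neighbourhood of $D$.

\medskip\noindent
\emph{Step 1: the integral over a ball.} For $0\le j<N$ put
\[
\beta_j(z)=\alpha(z)-j+n,\qquad s_j(z)=\int_S\sigma(z)_{\alpha(z)-j}\,\dbar_S\xi,
\]
and let
\[
G(z)=\int_{|\xi|\le1}\sigma(z)\,\dbar\xi+\int_{|\xi|\ge1}\sigma_{(N)}(z)\,\dbar\xi .
\]
All these functions are holomorphic near $D$, and no $\beta_j$ vanishes on $D\setminus P$. In polar coordinates, the $j$-th component of $\sigma(z)$ has integral $s_j(R^{\beta_j}-1)/\beta_j$ over $1\le|\xi|\le R$. Hence, uniformly for $z\in D\setminus P$,
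\begin{equation}\label{e:ball}
\int_{|\xi|\le R}\sigma(z)\,\dbar\xi=I(z)+\sum_{j<N}\frac{s_j(z)}{\beta_j(z)}\,R^{\beta_j(z)}+O(R^{-1}),
\end{equation}
with constant term
\begin{equation}\label{e:I}
I(z)=G(z)-\sum_{j<N}\frac{s_j(z)}{\beta_j(z)} .
\end{equation}
If $z_0\notin P$, no $\beta_j$ vanishes at $z_0$, so $I$ is holomorphic there. If $z_0\in P$, exactly one does, namely $\beta_{j_0}=\alpha-\alpha(z_0)$ with $j_0=\alpha(z_0)+n$. Its zero is simple, so $I$ has at most a simple pole, with the residue stated in \eqref{e:laurent}.

\medskip\noindent
\emph{Step 2: Cauchy's formula.} For $k\ge0$ let
\[
c_k[f]=\frac{k!}{2\pi i}\oint_{\partial D}\frac{f(z)}{(z-z_0)^{k+1}}\,dz
\]
be the coefficient of $(z-z_0)^k/k!$ in the Laurent series of $f$. Apply $c_k$ to \eqref{e:ball}. The left side is holomorphic near $D$, so it becomes $\int_{|\xi|\le R}\sigma^{(k)}(z_0)\,\dbar\xi$. The error remains $O(R^{-1})$. Expanding $R^{\beta_j-\beta_j(z_0)}$ as an exponential series, we find that the $j$-th term of the sum becomes
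\[
R^{\beta_j(z_0)}\sum_{m=0}^{k+1}\frac{\log^mR}{m!}\;c_k\Big[\frac{s_j}{\beta_j}\,\big(\beta_j-\beta_j(z_0)\big)^m\Big].
\]
The series stops because, for $m>k+1$, the function in square brackets vanishes at $z_0$ to order greater than $k$. A term of this expression contributes to the constant term in $R$ only if $\beta_j(z_0)=0$ and $m=0$. Therefore $\fpint\sigma^{(k)}(z_0)\,\dbar\xi$ exists, and
\begin{equation}\label{e:key}
\fpint\sigma^{(k)}(z_0)\,\dbar\xi=
\begin{cases}
c_k[I] & \text{if } z_0\notin P,\\[1mm]
c_k[I]+c_k[s_{j_0}/\beta_{j_0}] & \text{if } z_0\in P.
\end{cases}
\end{equation}

\medskip\noindent
\emph{Step 3: the coefficients.} The first line of \eqref{e:key} is \eqref{e:taylor}. It says that $\fpint\sigma^{(k)}(z)\,\dbar\xi=I^{(k)}(z)$ on $W\setminus P$. At a point of $P$, the constant Laurent coefficient of $I^{(k)}$ is $c_k[I]$, which proves the assertion about $\fp$.

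For $z_0\in P$ we have $s_{j_0}/\beta_{j_0}=u\,s_{j_0}/(z-z_0)$. By Leibniz's rule and \eqref{e:sphere},
\[
c_k[s_{j_0}/\beta_{j_0}]=\frac{(u\,s_{j_0})^{(k+1)}(z_0)}{k+1}=\int_S\Lc_k(\sigma)_{-n,0}\,\dbar_S\xi .
\]
So the second line of \eqref{e:key} is \eqref{e:laurent}.

The function $g=1/u$ has $g^{(i)}(z_0)=\alpha^{(i+1)}(z_0)/(i+1)$. The quotient rule gives $u^{(m)}=h_m/g^{m+1}$, where $h_0=1$ and $h_{m+1}=g\,h_m'-(m+1)g'h_m$. Thus $h_m$ is a homogeneous polynomial of degree $m$ in $g,\dots,g^{(m)}$, and $h_1=-g'$ gives \eqref{e:L0}. For affine $\alpha$, $u$ is the constant $1/q$. This proves (1).

\medskip\noindent
\emph{Step 4: integration over $M$.} Apply (1) to $\sigma_{A(z)}$ in each chart and take the trace. The bound on $\sigma_{(N)}$ also holds for its $x$-derivatives, locally uniformly in $x$, so \eqref{e:I} is smooth in $(z,x)$ for $z\notin P$. By Proposition~\ref{p:KV}, $\TR_x(A(z))\,dx$ is then a smooth density on $M$ that depends holomorphically on $z\in W\setminus P$.

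Each of its Laurent coefficients at $z_0$ is a contour integral over $\partial D$ of such densities. It is therefore a smooth density too, and by Fubini's theorem its integral over $M$ is the corresponding Laurent coefficient of $\TR(A(z))$. Part (1) identifies these densities in each chart, which gives \eqref{e:laurentop} and \eqref{e:taylorop}. Finally, \eqref{e:taylorop} shows that $\TR(A^{(k)}(z))=\partial_z^k\TR(A(z))$ on $W\setminus P$, and the assertion about $\fp$ follows as in Step~3.
\end{proof}

Taking $k=0$ and using \eqref{e:L0}, we obtain the defect formula of \cite{PS}.

\begin{cor}
For $z_0\in P$, the form in the integral below is a density on $M$, and
\begin{align*}
\fp_{z=z_0}\TR(A(z))={}&\int_M\Big(\TR_x(A(z_0))-\frac{\res_{x,0}(A'(z_0))}{\alpha'(z_0)}\Big)dx\\
&+\frac{\alpha''(z_0)}{2\alpha'(z_0)^2}\,\res(A(z_0)).
\end{align*}
\end{cor}

\begin{rk}
The identity \eqref{e:key} does not need the zero of $\beta_{j_0}$ to be simple. Steps~1 and~2 apply to every non-constant $\alpha$. The only change is that the pole of $I$ at $z_0$ has order at most that of the zero of $\alpha-\alpha(z_0)$.
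\end{rk}

\section{Application to complex powers}

The zeta function formulae of \cite[\S2]{PS} follow from Theorem~\ref{t:main} by substitution, and we record the invertible case. Let $Q$ be an invertible elliptic classical $\psi$do of order $q>0$. Suppose that the ray $\arg\lambda=\theta$ avoids the spectra of $Q$ and of its leading symbol. If $A$ is classical of order $b$, Seeley's construction \cite{Se} makes $AQ_\theta^{-z}$ a holomorphic family of order $b-qz$; see \cite[\S1.3]{PS}. Its $k$-th derivative at $0$ is $(-1)^kA\log_\theta^kQ$.

\begin{cor}
At $z=0$ the function $\TR(AQ_\theta^{-z})$ has residue $\res(A)/q$, and the coefficient of $z^k/k!$ is
\[
(-1)^k\int_M\Big(\TR_x(A\log_\theta^kQ)-\frac1{q(k+1)}\res_{x,0}(A\log_\theta^{k+1}Q)\Big)dx .
\]
\end{cor}

\begin{proof}
If $b\in\Z_{\ge-n}$, use \eqref{e:laurentop} with $\alpha'=-q$. Otherwise all the residue terms vanish, and \eqref{e:taylorop} applies.
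\end{proof}

\section*{Appendix A: Proof of Proposition~\ref{p:KV}}

The argument is essentially that of \cite{KV}: the finite-part integral is the constant term of the kernel at the diagonal. If $\re\alpha<-n$, the kernel is continuous and $\TR_x(A)=\tr K(x,x)$. We may therefore assume $\alpha\notin\Z$.

We use the following facts \cite[Theorems 3.2.3, 7.1.16, 7.1.18]{Ho}. A smooth function on $\R^n\setminus0$ that is homogeneous of degree $d\notin\Z$ has a unique extension to a homogeneous distribution on $\R^n$, and the extension depends continuously on the function. This distribution is tempered, and its inverse Fourier transform is homogeneous of degree $-d-n$ and smooth away from $0$. By the closed graph theorem, the resulting linear map $C^\infty(S)\to C^\infty(\R^n\setminus0)$ is continuous, so it preserves smooth dependence on parameters.

Fix $x$ and a positive integer $N>\re\alpha+n$. For $j<N$, let $a_j(y,\xi)$ be the homogeneous distribution in $\xi$ that agrees with $a_{\alpha-j}(x,y,\xi)$ for $|\xi|>1$, and let $H_j(y,v)$ be its inverse Fourier transform. The difference $a-\sum_{j<N}a_j$ is the sum of a compactly supported distribution and an integrable function, both depending continuously on $y$. Its inverse Fourier transform $C(y,v)$ is therefore continuous, and
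\[
C(x,0)=\lim_{R\to\infty}\int_{|\xi|\le R}\Big(a(x,x,\xi)-\sum_{j<N}a_j(x,\xi)\Big)\dbar\xi=\fpint\sigma_A\,\dbar\xi .
\]
Here $a_j$ can be paired with the indicator function of the ball because it is smooth away from $0$. By homogeneity, the pairing is a multiple of $R^{\alpha-j+n}$, which gives the second equality.

Take a smooth curve $y(t)$ with $y(0)=x$ and $y'(0)\ne0$. Then $x-y(t)=t\,w(t)$, with $w$ smooth and $w(0)\neq0$. For small $t>0$, \eqref{e:kernel} gives
\[
K(x,y(t))=\sum_{j<N}t^{\,j-\alpha-n}H_j(y(t),w(t))+C(y(t),t\,w(t)).
\]
By Taylor's formula there are constants $b_m$ such that
\[
K(x,y(t))=\fpint\sigma_A\,\dbar\xi+\sum_{m=0}^{N-1}b_m\,t^{\,m-\alpha-n}+o(1)\qquad(t\downarrow0).
\]
None of the exponents $m-\alpha-n$ is an integer. Hence
\[
\fpint\sigma_A\,\dbar\xi=\LIM_{R\to\infty}K(x,y(1/R)),
\]
and the right side does not involve the amplitude.

A change of chart or trivialization multiplies $K(x,y(t))$ on the left and right by smooth functions of $t$, formed from the Jacobian and the transition matrices. Their Taylor expansions shift the exponents $m-\alpha-n$ by integers, and so cannot make any of them zero. The constant term is thus multiplied by the values of these functions at $t=0$. After taking the trace, this is the transformation law of a density. \qed

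\begin{thebibliography}{ALNP}

\bibitem[ALNP]{ALNP} S. Azzali, C. L\'evy, C. Neira Jim\'enez and S. Paycha, \emph{Traces of holomorphic families of operators on the noncommutative torus and on Hilbert modules}, arXiv:1501.06338.

\bibitem[FK]{FK} G. Felder and D. Kazhdan, \emph{Regularization of divergent integrals}, arXiv:1611.05057.

\bibitem[Ga]{Ga} E. A. Galapon, \emph{Regularized limit, analytic continuation and finite-part integration}, arXiv:2108.02013.

\bibitem[GS]{GS} I. M. Gelfand and G. E. Shilov, \emph{Generalized Functions}, Vol.~1, Academic Press, 1964.

\bibitem[Gr]{Gr} G. Grubb, \emph{Remarks on nonlocal trace expansion coefficients}, arXiv:math/0510041.

\bibitem[Gu]{Gu} V. Guillemin, \emph{Gauged Lagrangian distributions}, Adv. Math. \textbf{102} (1993), 184--201.

\bibitem[HS]{HS} T. Hartung and S. Scott, \emph{A generalized Kontsevich-Vishik trace for Fourier integral operators and the Laurent expansion of $\zeta$-functions}, arXiv:1510.07324.

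\bibitem[Ho]{Ho} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, 2nd ed., Springer, 1990.

\bibitem[KV]{KV} M. Kontsevich and S. Vishik, \emph{Determinants of elliptic pseudo-differential operators}, arXiv:hep-th/9404046.

\bibitem[Le]{Le} M. Lesch, \emph{On the noncommutative residue for pseudodifferential operators with log-polyhomogeneous symbols}, Ann. Global Anal. Geom. \textbf{17} (1999), 151--187.

\bibitem[PS]{PS} S. Paycha and S. Scott, \emph{A Laurent expansion for regularized integrals of holomorphic symbols}, Geom. Funct. Anal. \textbf{17} (2007), 491--536. Section numbers refer to arXiv:math/0506211.

\bibitem[Se]{Se} R. T. Seeley, \emph{Complex powers of an elliptic operator}, Proc. Sympos. Pure Math. \textbf{10}, Amer. Math. Soc., 1967, 288--307.

\bibitem[Wo]{Wo} M. Wodzicki, \emph{Noncommutative residue. Chapter I. Fundamentals}, Lecture Notes in Math. \textbf{1289}, Springer, 1987, 320--399.

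\end{thebibliography}

\end{document}
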